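# The non-r-partite Turán problem for arbitrary colour-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a colour-critical graph with $\chi(F)=r+1$. The largest non-$r$-partite $F$-free graphs have $t_r(n)-a(F)n/r+O(1)$ edges. We prove that the possible values of $a(F)$ are exactly $1,2,\dots,\lfloor 5r/2\rfloor-3$. For every $F$ we describe the graphs of maximum spectral radius and determine that radius up to $O(1/n)$. We solve the edge and spectral problems exactly when $\chi(F)=3$ or $a(F)=1$. This decides the Fang–Lin conjecture for all such $F$. We also show that the conjecture fails for every $r\ge2$, but holds up to a factor $2$ in the edge deficit, and that this factor is best possible.

## 1. Introduction

Throughout, $F$ has $f$ vertices and $\chi(F)=r+1\ge3$. It is *colour-critical*: it has a *critical edge*, whose deletion lowers the chromatic number. The Turán graph $T_r(n)$ has $t_r(n)$ edges, and $\pi=1-1/r$.

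For $k\ge r+1$, let $\mathrm{ex}_k(n,F)$ and $\mathrm{spex}_k(n,F)$ be the maximum size and the maximum spectral radius $\rho$ of an $n$-vertex $F$-free graph with chromatic number at least $k$. Let $\mathrm{EX}_k(n,F)$ and $\mathrm{SPEX}_k(n,F)$ be the extremal families. We always take $n$ large in terms of $F$ and $k$.

### Previous results

Brouwer [1] proved $\mathrm{ex}_{r+1}(n,K_{r+1})=t_r(n)-\lfloor n/r\rfloor+1$. The spectral analogue is due to Lin, Ning and Wu [7] for $r=2$ and to Li and Peng [6] in general. Exact results are known for several other families, including odd cycles [14], books [8, 9], generalised books [17], even wheels [19] and complete multipartite graphs [13]. Fang and Lin [4] treated a family of theta graphs and conjectured that every colour-critical $F$ satisfies
$$\mathrm{SPEX}_{r+1}(n,F)\subseteq \mathrm{EX}_{r+1}(n,F).\tag{FL}$$

O and Wu [13] proved (FL) under an embeddability condition together with an assumed exact value of $\mathrm{ex}_{r+1}(n,F)$. Wu and Lu [18] disproved (FL) for one graph with $r=4$, whose spectral extremal graphs lose $n/4+O(1)$ edges.

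For general $F$, Simonovits [16] showed that some edge-extremal graph has a bounded symmetric description. This gives $\mathrm{ex}_{r+1}(n,F)=t_r(n)-a(F)n/r+O(1)$ for an integer $a(F)$. In all the cases above, $a(F)\in\{1,2\}$.

### Patterns

A *pattern* $X=(H,L)$ is a graph $H$ with nonempty lists $L(v)\subseteq[r]$. The graph $X(n_1,\dots,n_r)$ consists of $H$ and a complete $r$-partite *core* with parts of sizes $n_i$. A vertex $v\in V(H)$ is joined to the whole $i$th part if $i\notin L(v)$, and to none of it otherwise. Write $X[t]=X(t,\dots,t)$ and $\chi(X)=\chi(X[1])$.

Call $X$ *$F$-free* if $X[f]$ is. In that case every $X(n_1,\dots,n_r)$ is $F$-free. Put $\ell_v=|L(v)|-1$ and
$$\alpha(X)=\sum_v\ell_v,\qquad \beta(X)=\sum_v\ell_v(2r-2-\ell_v).$$
Then
$$(r-1)\alpha(X)\le\beta(X)\le(2r-3)\alpha(X).\tag{1}$$
Lists and these two costs were used by Wu and Lu [18] to analyse their example.

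Let $a_k(F)$ and $b_k(F)$ be the minima of $\alpha$ and $\beta$ over $F$-free patterns with $\chi(X)\ge k$. Such patterns exist: give full lists to a $k$-chromatic graph of girth greater than $f$. Put $a(F)=a_{r+1}(F)$.

### Results

**Theorem 1.** Every graph in $\mathrm{SPEX}_k(n,F)$ has the form $X(n_1,\dots,n_r)$ with $|V(H)|=O(1)$, $n_i=n/r+O(1)$ and $\beta(X)=b_k(F)$. Some graph in $\mathrm{EX}_k(n,F)$ has this form with $\alpha(X)=a_k(F)$ instead. Moreover,
$$\mathrm{spex}_k(n,F)=\pi n-\frac{b_k(F)}{r(r-1)}+O(1/n),\qquad \mathrm{ex}_k(n,F)=t_r(n)-\frac{a_k(F)}r\,n+O(1).$$

The edge half is essentially due to Simonovits. The spectral half is new.

**Theorem 2.** For every $r\ge2$, the set of values of $a(F)$ over colour-critical graphs with $\chi(F)=r+1$ is exactly $\{1,2,\dots,\lfloor 5r/2\rfloor-3\}$.

Thus requiring non-$r$-partiteness costs fewer than $5n/2$ edges, whatever $F$ and $r$ are, and the constant $5/2$ is best possible.

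For the exact results, take a complete $r$-partite graph with parts $V_1,\dots,V_r$. Add a vertex joined to $V_3\cup\dots\cup V_r$, to $s\ge1$ vertices of $V_1$, and to $t\ge1$ vertices of $V_2$. Call the result $Y_{s,t}$. Obtain $Y^-$ from $Y_{1,1}$ by deleting the edge between the new vertex's neighbours in $V_1$ and $V_2$. Note that $Y^-$ is $K_{r+1}$-free.

We call these constructions $F$-free if they are so for all part sizes. We write $Y_{s,t}(n)$ and $Y^-(n)$ when the $r$-partite graph is $T_r(n-1)$ and $V_1,V_2$ are its two smallest parts. Let $\tau(F)$ be the largest $s+t$ for which $Y_{s,t}$ is $F$-free, or $1$ if there is no such pair. It is finite, since $Y_{f,1}$ contains $F$.

**Theorem 3.** We have $a(F)=1$ if and only if $Y^-$ is $F$-free. In that case
$$\mathrm{ex}_{r+1}(n,F)=t_r(n)-\lfloor n/r\rfloor+\tau(F).$$
Every graph in $\mathrm{SPEX}_{r+1}(n,F)$ is then $Y^-(n)$ if $\tau(F)=1$, and is some $Y_{s,t}(n)$ with $s+t=\tau(F)$ otherwise. In particular, (FL) holds.

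The numerical hypothesis of [13] implies $a(F)=1$, so Theorem 3 contains the inclusion proved there, with no embeddability condition. It also covers every $F$ containing $K_{r+1}$.

The next theorem covers all remaining $3$-chromatic graphs. Obtain $Z_{s,t}(n)$ from $T_2(n-2)$ by adding an edge $uv$ on two new vertices and joining $u$ to $A$ and $v$ to $B$. Here $A\subseteq B$ are sets of sizes $s$ and $t$ in a smallest part. Let $\mathcal D(F)$ be the set of pairs $1\le s\le t$ such that no critical edge $xy$ of $F$ satisfies both
$$\min\{d(x),d(y)\}\le s+1\quad\text{and}\quad d(x)+d(y)\le t+2.$$

**Theorem 4.** Let $r=2$ and suppose $Y^-$ is not $F$-free. Then $\mathcal D(F)$ is finite and nonempty, and
$$\mathrm{ex}_3(n,F)=\lfloor (n-2)^2/4\rfloor+1+\max_{(s,t)\in\mathcal D(F)}(s+t).$$
The unique graph in $\mathrm{SPEX}_3(n,F)$ is $Z_{s,t}(n)$, where $(s,t)\in\mathcal D(F)$ maximises $s^2+t^2$ and, subject to this, $s+t$. Hence (FL) holds if and only if some pair in $\mathcal D(F)$ maximises both $s+t$ and $s^2+t^2$.

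Finally, we measure how badly (FL) can fail.

**Theorem 5.**

1. For all $F$ and $k$, every $G\in\mathrm{SPEX}_k(n,F)$ satisfies
$$t_r(n)-e(G)\le\Big(2-\frac1{r-1}\Big)\big(t_r(n)-\mathrm{ex}_k(n,F)\big)+O(1).$$
2. For every $r\ge3$ there is an $F$ with $\mathrm{ex}_{r+1}(n,F)=t_r(n)-n+O(1)$ such that every graph in $\mathrm{SPEX}_{r+1}(n,F)$ has $t_r(n)-(2-2/r)n+O(1)$ edges.
3. For $r=2$ and every $j\ge2$ there is a unicyclic $F$ whose spectral extremal graph has exactly $\mathrm{ex}_3(n,F)-(j-1)$ edges.

We do not give a closed formula for the constant term of $\mathrm{ex}_{r+1}(n,F)$ when $r\ge3$ and $a(F)\ge2$.

## 2. Preliminaries

We use the following known results.

* **(A)** For large $m$, an $F$-free graph on $m$ vertices has at most $\pi m^2/2$ edges [15] and spectral radius at most $\pi m$ [12].
* **(B)** There is $\varepsilon>0$ such that every $F$-free graph of large order $m$ and minimum degree at least $(\pi-\varepsilon)m$ is $r$-partite [3].
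* **(C)** Every $K_{r+1}$-free graph $G$ satisfies $\rho(G)^2\le2\pi e(G)$ [10].
* **(D)** Let $K_r^m$ be the graph on $[r]^m$ in which two vectors are adjacent when they differ in every coordinate. For $r\ge3$, every proper $r$-colouring of $K_r^m$ is a coordinate projection followed by a permutation of the colours [5].
* **(E)** $\mathrm{SPEX}_{r+1}(n,K_{r+1})=\{Y^-(n)\}$ [6, 7].

We also use the sunflower lemma [2]: sufficiently many distinct sets of bounded size include any prescribed number whose pairwise intersections are all equal.

### Obstructions

A pattern has $\chi(X)>r$ exactly when $H$ has no proper colouring from its lists. We then call $X$ an *obstruction*. It is *minimal* if every proper subgraph of $H$ is $L$-colourable. Passing to a subgraph of $H$ preserves $F$-freeness and increases neither $\alpha$ nor $\beta$.

A *pin of colour $i$* is a vertex with list $\{i\}$. Let $X_0$ consist of two adjacent pins of the same colour. Since $F$ has a critical edge, $X_0$ is not $F$-free. In particular, $a(F)\ge1$.

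In any other minimal obstruction, the pins are independent and no vertex is adjacent to two pins of the same colour. Such an obstruction is connected, so it has at most $(r+1)\alpha(X)$ vertices. Hence there are finitely many minimal obstructions of bounded cost.

### Estimates

Suppose $G$ consists of a complete $r$-partite graph $K$ with parts of size $(1/r+o(1))n$, and a bounded graph $H$ attached to $K$ arbitrarily. Let $\Gamma$ be the $V(K)\times V(H)$ block of its adjacency matrix. Let $\mu=\rho(K)$, let $z$ be the unit Perron vector of $K$, and let $\rho=\rho(G)\ge\mu$.

Eliminating the coordinates on $H$ shows that $\rho$ is an eigenvalue of $A_K+R$, where
$$R=\Gamma(\rho I-A_H)^{-1}\Gamma^{\mathsf T},\qquad \|R\|=O(1).$$
The matrix $A_K$ is negative semidefinite on $z^\perp$. Eliminating the component in $z^\perp$ therefore gives
$$\rho=\mu+z^{\mathsf T}Rz+O(\|Rz\|^2/n).\tag{2}$$

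The next lemma extends an expansion in [18] to less balanced parts.

**Lemma 6.** Fix a pattern $X$. Let $G=X(n_1,\dots,n_r)$ have $n$ vertices, put $N=\sum n_i$, and suppose $\delta_i:=n_i-N/r=O(\sqrt n)$. Then, for some $\gamma\in[\frac12,1]$,
$$e(G)=t_r(n)-\alpha(X)n/r-\tfrac12\|\delta\|^2+O(1+\|\delta\|),$$
$$\rho(G)=\pi n-\frac{\beta(X)}{r(r-1)}-\gamma\frac{\|\delta\|^2}{N}+O\Big(\frac{1+\|\delta\|}n\Big).$$

*Proof.* The core $K$ has $2e(K)=\pi N^2-\|\delta\|^2$. A vertex $v$ of $H$ has $(r-1-\ell_v)N/r+O(\|\delta\|)$ neighbours in $K$. This gives the first formula.

By (C) and $\mu\ge2e(K)/N$, we have $\mu=\pi N-\gamma\|\delta\|^2/N$ with $\gamma\in[\frac12,1]$. So $\rho=\pi N+O(1)$ and $R=\Gamma\Gamma^{\mathsf T}/\rho+O(1/n)$ in norm. On part $i$ the vector $z$ is proportional to $1/(\mu+n_i)$, so its entries are $N^{-1/2}(1+O(\|\delta\|/n))$. Thus
$$z^{\mathsf T}Rz=\sum_v\frac{(r-1-\ell_v)^2}{r(r-1)}+O\Big(\frac{1+\|\delta\|}n\Big).$$
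The sum equals $\pi(n-N)-\beta(X)/(r(r-1))$. Now apply (2). ∎

## 3. Proof of Theorem 1

We treat both problems together. Let $G$ be extremal. Lemma 6 gives, respectively,
$$e(G)\ge t_r(n)-\frac{a_k(F)}rn-O(1)\quad\text{or}\quad\rho(G)\ge\pi n-\frac{b_k(F)}{r(r-1)}-O(1/n).\tag{3}$$

In the edge case let $x$ be the all-ones vector. In the spectral case let $x$ be a nonnegative Perron vector with largest entry $1$. Put $x(U)=\sum_{u\in U}x_u$ and $Q(G')=\sum_{uv\in E(G')}x_ux_v$. Extremality and the Rayleigh principle give:

> **(∗)** If $G'$ is an $F$-free graph on $V(G)$ with $\chi(G')\ge k$, then $Q(G')\le Q(G)$. In the spectral case, equality forces $A_{G'}x=\rho(G)x$.

**Step 1: deleting boundedly many vertices.** Take $\varepsilon\le1/(24r)$ as in (B). While the current graph $G_m$, of order $m$, has minimum degree $d<(\pi-\varepsilon)m$, we delete a vertex.

In the edge case, delete a vertex of degree $d$. The quantity $\pi m^2/2-e(G_m)$ starts at $O(n)$ and falls by at least $\varepsilon m-1$ at each step. By (A), there are $O(1)$ steps.

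In the spectral case we follow Nikiforov [11] and delete a vertex with least entry $y$ in a nonnegative unit Perron vector of $G_m$. Write $\lambda=\rho(G_m)$. Initially $\pi m-\lambda=O(1)$, and we show that this quantity decreases. Cauchy–Schwarz at a vertex of degree $d$ gives $\lambda^2y^2\le d(1-(m-d)y^2)$. So either $y=0$ or
$$y^{-2}\ge m-d+\lambda^2/d\ge m+2(\lambda-d)\ge(1+\varepsilon)m+1.$$
Restricting the Perron vector shows that the deletion lowers $\lambda$ by at most $\lambda y^2/(1-y^2)\le\pi/(1+\varepsilon)$. Hence $\pi m-\lambda$ falls by at least $\pi\varepsilon/(1+\varepsilon)$. Again (A) allows only $O(1)$ steps.

Let $S$ be the deleted set. By (B), $G-S$ is $r$-partite, with parts $V_1,\dots,V_r$. It has at least $\pi n^2/2-O(n)$ edges; in the spectral case this follows from (C). So $|V_i|=n/r+O(\sqrt n)$. For $v\in V_i$, let $M(v)$ be its set of non-neighbours in $\bigcup_{j\ne i}V_j$. Then
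$$\sum_v|M(v)|=O(n),\qquad |M(v)|\le2\varepsilon n.$$

We also have
$$x_v\ge c:=1/(12r)\quad\text{for all }v\notin S.\tag{4}$$
Indeed, in the spectral case $x(V(G))\ge\rho(G)$, so $x(V_j)\ge n/(3r)$ for some $j$. The eigenvalue equation gives $x_v\ge 1/(3r)-2\varepsilon\ge1/(4r)$ on the other parts. Each vertex of $V_j$ has at least $n/3$ neighbours in those parts, and (4) follows.

Choose a constant $D$ such that each $V_i$ has at least $n/(3r)$ vertices with $|M(v)|\le D$. Then choose a constant $D'\ge f$ with
$$c^2(D'-D)/2\ge|S|+D+1.$$
Call $v\notin S$ *good* if $|M(v)|\le D'$.

**Step 2: good vertices have $O(1)$ distinct neighbourhoods.** Otherwise the sunflower lemma gives good vertices $v_0,\dots,v_f$ in one part, with equal neighbourhoods in $S$, whose sets $M(v_j)$ are distinct and have a common pairwise intersection $C$. We may assume there is $w\in M(v_0)\setminus C$.

By (∗) and (4), adding the edge $v_0w$ creates a copy of $F$. The $f+1$ sets $\{v_j\}\cup(M(v_j)\setminus C)$ are disjoint, so one of them avoids this copy. Replacing $v_0$ by the corresponding $v_j$ gives a copy of $F$ in $G$, a contradiction.

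**Step 3: Zykov symmetrisation.** Divide the good vertices of each part into classes with equal neighbourhoods. Call a class *large* if it has more than $D'$ vertices. Large classes in different parts are completely joined. By Step 2, each $V_i$ contains a large class $A_i$ with $|M(A_i)|\le D$.

Suppose $A\subseteq V_i$ is another large class. Turning all but one vertex of either class into twins of the other preserves both $F$-freeness and the chromatic number. By (∗), $x(N(A))=x(N(A_i))$, so these operations preserve $Q$.

In the spectral case this contradicts (∗), because the eigenvalue equation would fail at a vertex of $N(A)\triangle N(A_i)$. So $A_i$ is the only large class in $V_i$. In the edge case, move all but one vertex of every such $A$ into $A_i$, for every $i$. The resulting graph is still extremal, and we call it $G$.

Let $Z$ consist of $S$, the good vertices now outside $\bigcup A_i$, and the sets $M(A)$ for all the original large classes $A$. Then $|Z|=O(1)$. Let $B=V(G)\setminus(Z\cup\bigcup A_i)$. Each $v\in B\cap V_i$ has $|M(v)|>D'$ and is joined to all of $A_j$ for $j\ne i$.

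Thus $G=X(|A_1|,\dots,|A_r|)$ for a pattern $X$ on $Z\cup B$ in which all vertices of $B$ are pins. The lists are nonempty because $G$ is $F$-free. The pattern $X$ is $F$-free and has $\chi(X)\ge k$, so $\alpha(X)\ge a_k(F)$ and $\beta(X)\ge b_k(F)$.

**Step 4: $B$ is bounded.** Let $X'$ be the restriction of $X$ to $Z$. It has the same values of $\alpha$ and $\beta$ as $X$. Let $G'$ be the graph with pattern $X'$ and core parts $V_i\setminus Z$. We do not need $\chi(G')\ge k$.

In passing from $G$ to $G'$, only pairs meeting $B$ change. A vertex $v\in B\cap V_i$ loses at most $|S|+D$ edges and gains all edges to $M(v)\setminus M(A_i)$. Each new edge has weight at least $c^2$ and is counted at most twice. The choice of $D'$ gives $Q(G')\ge Q(G)+|B|$. Therefore, respectively,
$$e(G')\ge e(G)+|B|\quad\text{or}\quad\rho(G')\ge\rho(G)+2|B|/n.$$

Apply Lemma 6 to the bounded pattern $X'$ and compare with (3). We obtain $|B|=O(1)$, together with $\alpha(X)=a_k(F)$ or $\beta(X)=b_k(F)$, respectively. Now $X$ itself is bounded. Lemma 6 and (3) give $\|\delta\|=O(1)$ and the stated formulas. ∎

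## 4. Minimal obstructions that are not r-colourable

The constant in Theorem 2 comes from the following colouring problem.

**Proposition 7.** The minimum of $\alpha(X)$ over minimal obstructions $X=(H,L)$ with $\chi(H)>r$ is $\lfloor5r/2\rfloor-3$.

### The construction

Let $H=K_{r+1}$ and $q=\lceil(r+1)/2\rceil$. Split $V(H)$ into $q$ blocks, all of size two except possibly one singleton. Choose a leader $u_j$ in block $j$. Use the following $r$ colours:

* one universal colour, in every list;
* for each block of size two, a private colour in the lists of its two vertices;
* for $3\le j\le q$, a colour $c_j$ in the lists of $u_1,u_2,u_j$.

Then $\alpha=2\lfloor(r+1)/2\rfloor+3(q-2)=\lfloor5r/2\rfloor-3$. Any $q-2$ leaders can receive distinct colours $c_j$. So any $q-2$ blocks can be coloured using only the $c_j$ and their own private colours.

Delete an edge $xy$. If $x,y$ lie in different blocks, give both the universal colour and give their partners, if any, the private colours. If $\{x,y\}$ is a block, give both its private colour, and colour one other block using the universal colour on its leader. In either case $q-2$ blocks remain, and the colouring extends. So the obstruction is minimal.

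### The lower bound

Let $(H,L)$ be minimal with $\chi(H)>r$, and put $h=|V(H)|$. Every proper subgraph of $H$ is $r$-colourable, so $H$ is $(r+1)$-critical and has minimum degree at least $r$. The pins are independent, so there are at least $r$ other vertices. This settles $r=2$. Suppose that $r\ge3$ and, for a contradiction, that
$$\alpha\le 5r/2-4.\tag{5}$$

Put $S_c=\{v:c\in L(v)\}$. In an $L$-colouring of $H-xy$, the vertices $x,y$ have the same colour. Every other colour also appears on $N(x)$, since otherwise recolouring $x$ would give an $r$-colouring of $H$. Hence:

**(i)** Every edge lies inside some $S_c$.

**(ii)** Every vertex has a neighbour in each $S_c$, and a vertex $x\notin S_c$ has at least two.

For the second claim, take a neighbour $y\in S_c$ and colour $H-xy$.

In particular $|S_c|\ge2$. Call $c$, or $S_c$, a *pair* if $|S_c|=2$, and *wide* otherwise.

**(iii)** Each vertex of a pair is adjacent to all other vertices. Pairs of different colours are disjoint.

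The first claim follows from (ii). Two colours cannot have the same pair, since a vertex of that pair needs distinct neighbours of both colours. Suppose $S_c=\{u,y\}$ and $S_{c'}=\{u,y'\}$ with $y\ne y'$. An $L$-colouring of $H-yy'$ gives $y,y'$ a common colour other than $c,c'$. It must use all $r$ colours, but only $u$ is left for both $c$ and $c'$. This proves (iii).

Choose a vertex $x$ with a smallest list, of size $\ell$. Put
$$U=\bigcup_{c\in L(x)}S_c,\qquad W=V(H)\setminus U,\qquad \sigma=\sum_{c\in L(x)}|S_c|-|U|.$$
Call the colours outside $L(x)$ *outer*. For these put $u_c=|S_c\cap U|$ and $w_c=|S_c\cap W|$. By (i), $U\supseteq N(x)$, so $u_c\ge2$ by (ii).

Let $p$ be the number of outer pairs, and $g=r-\ell-p$ the number of wide outer colours. The outer pairs and $x$ form a clique, so $2p\le r$. If $2p\ge r-1$, then $H$ contains, and hence equals, $K_{r+1}$. So
$$2p\le r-2\quad\text{if }W\ne\emptyset.\tag{6}$$

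Counting list entries gives
$$\alpha=\sigma+\sum_{c\text{ outer}}u_c+\sum_{w\in W}(|L(w)|-1)=\sigma+\frac52(r-\ell)-\frac p2+\eta,\tag{7}$$
where
$$\eta=\sum_{c\text{ wide outer}}\Big(u_c+\frac{w_c}2-\frac52\Big)+\sum_{w\in W}\Big(\frac{|L(w)|}2-1\Big).$$
If $W=\emptyset$, then
$$\eta=g/2+E,\qquad E:=\sum_{c\text{ wide outer}}(u_c-3)\ge0.\tag{8}$$
If $W$ is nonempty and contains no pin, then
$$\eta\ge r/4-1+J/2,\qquad J:=\sum_{c\text{ outer}}(u_c-2)\ge0.\tag{9}$$

To prove (9), fix $w\in W$. Every colour in $L(w)$ is wide and outer. Distribute the term $|L(w)|/2$ equally among these colours. Each then contributes
$$u_c+\frac{w_c}2-2\ge\frac{|S_c|-1}4+\frac{u_c-2}2.$$
Every other wide outer colour contributes at least $(u_c-2)/2$. Finally, (i) gives $\sum_{c\in L(w)}(|S_c|-1)\ge d(w)\ge r$. This proves (9).

**Case 1: $\ell=1$.** Suppose $W$ contains a pin, of colour $c$. It has at least $r$ neighbours, all non-pins in $S_c$. In the first expression of (7), each contributes at least $1$ to $u_c$ or to the sum over $W$. So $\alpha\ge r+2(r-2)$, contradicting (5).

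Otherwise (6), (8), (9) and $2p\le r$ give $\eta\ge(p-1)/2$. Then $\alpha\ge5r/2-3$, again a contradiction.

**Case 2: $\ell=2$.** Say $L(x)=\{1,2\}$, so $\sigma=|S_1\cap S_2|\ge1$. Since $\alpha\ge h\ge r+1$, we have $r\ge4$. By (5) and (7),
$$\sigma+\eta\le p/2+1.\tag{10}$$
Put $A=S_1\setminus S_2$ and $B=S_2\setminus S_1$, with $|A|\ge|B|=s$. Call an edge between $A$ and $B$ *crossing* if it is not a pair. Let $\xi$ be the number of crossing edges. Each lies in $S_c$ for a wide outer colour $c$.

*Suppose $W\ne\emptyset$.* Then $H$ is not complete. No $(r+1)$-critical graph has $r+2$ vertices, so $h\ge r+3$, and (5) gives $r\ge5$. By (9) and (10),
$$J\le p-r/2+4-2\sigma.$$
With (6), this yields $\sigma=1$, $J\le1$ and $p\ge1$. A wide outer colour therefore has $u_c\le3$ and contains at most $u_c-1$ crossing edges. Hence $\xi\le g+J\le r/2$.

By (ii), each $y\in A$ has a neighbour in $B$. If this edge is a pair, then by (iii) $S_2$ is not a pair, so $|B|\ge2$ and $y$ has another neighbour in $B$. Thus every vertex of $A$, and likewise of $B$, lies on a crossing edge.

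Since $|A|+|B|\ge d(x)\ge r$, we must have $|A|=|B|=r/2\ge3$, and the crossing edges form a perfect matching. But a vertex of an outer pair belongs to $A\cup B$ and lies on at least two crossing edges. This is a contradiction.

*Suppose $W=\emptyset$.* By (8) and (10),
$$2\sigma+2E+(r-2p)\le4.$$
So $\sigma\le2$, $E\le1$ and $2p\ge r-2$. A 3-set contains at most two crossing edges and a 4-set at most four. Hence
$$\xi\le2g+2E\le r-2\sigma.\tag{11}$$

If $s=0$, then $\sigma=|S_2|=2$ and $2p=r$. The outer pairs and $S_2$ then form a clique of order $r+2$, which is impossible.

Each vertex of $B$ has at least $r+1-\sigma-s$ neighbours in $A$, so $\xi\ge s(r-\sigma-s)$. When $s=\sigma=1$ this improves to $\xi\ge r-1$, because $S_2$ is a pair and pairs are disjoint. These bounds contradict (11) for all $1\le s\le r-3$.

Thus $s\ge r-2\ge2$ and $h\ge2r-3$. A vertex of an outer pair $S_c$ cannot have list $\{1,c\}$: by (i) and (iii), all of $B$ would lie in $S_c$ along with it. Similarly its list is not $\{2,c\}$. So its list has size at least $3$. Therefore $\alpha\ge h+2p\ge3r-5$, contradicting (5).

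**Case 3: $\ell\ge3$.** Now $\alpha\ge2h\ge2r+2$, so $r\ge12$ and $h\le5r/4-2$. Let $S_1$ be a largest set, of size $h-\omega$, and put $E'=\sum_{c\ne1}\max\{|S_c|-3,0\}$. There are at most $(r+1)/2$ pairs. So $|S_1|\ge3$ and
$$\alpha=\sum_{c\ne1}|S_c|-\omega\ge3(r-1)-\frac{r+1}2+E'-\omega.$$
By (5), $E'\le\omega-1$. Each $w\notin S_1$ satisfies $r\le d(w)\le2|L(w)|+E'$. Consequently
$$\alpha\ge2h+\omega(r-5-\omega)/2.$$
This contradicts (5) if $1\le\omega\le r-6$. So $\omega\ge r-5$, and $|S_1|+2\le r/4+5\le2r/3$. Using (i) and the identity $t(t-1)=6+(t-3)(t+2)$, we get
$$hr\le\sum_c|S_c|(|S_c|-1)\le6r+(|S_1|+2)(E'+|S_1|-3)\le6r+\frac{2r}3(h-4).$$
Thus $h\le10$, contradicting $h>r\ge12$. This proves Proposition 7. ∎

## 5. Constructing forbidden graphs

The next lemma builds a colour-critical graph that rules out a prescribed family of obstructions. The use of $K_r^m$ to prescribe the colourings of a graph goes back to Greenwell and Lovász [5].

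**Lemma 8.** Let $r\ge3$ and $t\ge1$. Let $\mathcal X$ be a finite family of obstructions that contains $X_0$ and whose underlying graphs are $r$-colourable. There is a colour-critical $F$ with $\chi(F)=r+1$ such that:

1. no member of $\mathcal X$ is $F$-free;
2. a minimal obstruction $X$ with fewer than $t$ vertices is $F$-free unless some $X'\in\mathcal X$ has both $\alpha(X')\ge\alpha(X)$ and $\beta(X')\ge\beta(X)$.

*Proof.* List the members of $\mathcal X$ as $X_j=(H_j,L_j)$ for $1\le j\le m$. Fix a proper $r$-colouring $\psi$ of the disjoint union of the $H_j$, ignoring the lists.

Replace each vertex $y$ of $K_r^m$ by an independent set $I_y$ of size $t$, and each edge by a complete bipartite graph. Add the graphs $H_j$. Join $v\in V(H_j)$ to all of $I_y$ whenever
$$y_j\notin L_j(v)\quad\text{and}\quad y_i\ne\psi(v)\ \text{ for all }i\ne j.$$
Call the result $F$. For every $c\notin L_j(v)$, the vertex $v$ is joined to some $I_y$ with $y_j=c$.

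To embed $F$ in $X_j[f]$, map $H_j$ identically, put $I_y$ in core part $y_j$, and put each vertex $v$ of every other $H_i$ in core part $\psi(v)$. This proves (1). The embedding in $X_0[f]$ shows that $F$ becomes $r$-colourable after deleting at most one edge.

Suppose $F$ had an $r$-colouring. Choose one vertex from each $I_y$. By (D), after permuting colours there is a $j$ such that each chosen vertex has colour $y_j$. Then $H_j$ is coloured from its lists, which is impossible. So $F$ is colour-critical with $\chi(F)=r+1$.

For (2), let $X=(H,L)$ and suppose $\iota$ embeds $F$ in $X[f]$. Give the vertices of core part $i$ the list $\{i\}$. Since $|V(H)|<t$, each $I_y$ has a vertex mapped into the core. By (D), after permuting colours there is a $j$ such that each of these vertices is mapped to part $y_j$. It follows that
$$L(\iota(v))\subseteq L_j(v)\quad\text{for all }v\in V(H_j).$$

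If $\iota(V(H_j))$ missed a vertex $w$ of $H$, then a list colouring of $X[f]-w$ would pull back to an $L_j$-colouring of $H_j$. Such a colouring of $X[f]-w$ exists by minimality. Hence $V(H)\subseteq\iota(V(H_j))$. The summands of $\alpha$ and $\beta$ are nonnegative and increase with list size, so $\alpha(X_j)\ge\alpha(X)$ and $\beta(X_j)\ge\beta(X)$. ∎

Let $P_j$ be a path with $j$ inner vertices, each with list $\{1,2\}$, and a pin at each end. Choose the pins' colours from $\{1,2\}$ so that the path is not list-colourable. Then $P_j$ is a minimal obstruction with $\alpha=j$ and $\beta=j(2r-3)$.

**Proof of Theorem 2.** If $K_{r+1}\subseteq F$, then $Y^-$ is $F$-free. Its pattern is $P_1$, so $a(F)=1$.

Otherwise take the minimal obstruction $X$ on $K_{r+1}$ from Proposition 7. Every non-$r$-colourable subgraph of $X[f]$ contains all edges of this clique, so $X$ is $F$-free. Hence $1\le a(F)\le\lfloor5r/2\rfloor-3$ in all cases.

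For $r=2$, we have $a(K_3)=1$ and $a(C_5)=2$. Indeed, the only minimal obstructions with $\alpha\le1$ are $X_0$ and $P_1$, and neither is $C_5$-free.

Let $r\ge3$ and $1\le j\le\lfloor5r/2\rfloor-3$. Let $\mathcal X$ be the finite family of minimal obstructions with $\alpha<j$. By Proposition 7, their underlying graphs are $r$-colourable. Lemma 8 with $t=j+3$ gives an $F$ for which no member of $\mathcal X$ is $F$-free, but $P_j$ is. So $a(F)=j$. ∎

**Proof of Theorem 5(1) and (2).** The pattern $X$ of a spectral extremal graph satisfies, by (1),
$$(r-1)\alpha(X)\le\beta(X)=b_k(F)\le(2r-3)a_k(F).$$
Part (1) now follows from Theorem 1 and Lemma 6.

For part (2), put $m=r-1\ge2$. Let $\mathcal X$ consist of the minimal obstructions with $\beta\le2m^2$ and $\alpha<2m$. Each non-pin contributes at least $2m-1$ to $\beta$, and $(m+1)(2m-1)>2m^2$. So each member has at most $m$ non-pins, and its underlying graph is $r$-colourable.

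Let $X^*$ consist of two adjacent vertices with full lists, each with its own pendant pins of colours $2,\dots,r$. It is a minimal obstruction with $\alpha=2m$ and $\beta=2m^2$. Apply Lemma 8 with $t$ large. Then $X^*$ is $F$-free, and so is $P_r$, since $\beta(P_r)>2m^2$.

By (1), all minimal obstructions with $\alpha\le m$ lie in $\mathcal X$. Hence $a(F)=r$. The pattern $X$ of a spectral extremal graph has $\beta(X)\le2m^2$ and contains a minimal obstruction outside $\mathcal X$. So $\alpha(X)\ge2m$, and (1) forces equality. Lemma 6 gives the stated edge count. ∎

## 6. The exact results

In this section $k=r+1$, and $G$ is an extremal graph of the form given by Theorem 1. We retain $x$, $Q$ and (∗) from Section 3. Let $V_i$ now be the $i$th core part together with the pins of colour $i$. Each $V_i$ is independent, since $X_0$ is not $F$-free.

To *absorb* a pin is to turn it into a core vertex of its colour. This deletes a vertex from the pattern, so it preserves $F$-freeness.

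### Proof of Theorem 3

An $F$-free obstruction with $\alpha=1$ has exactly one non-pin $v$, say with list $\{1,2\}$. This vertex is adjacent to pins of both colours, so the pattern contains $P_1$. Hence $a(F)=1$ if and only if $Y^-$ is $F$-free.

Assume this holds. Then $b_{r+1}(F)=2r-3$, and $\beta=2r-3$ forces $\alpha=1$. So in both problems the pattern of $G$ has the form just described. Let $A\subseteq V_1$ and $B\subseteq V_2$ be the neighbourhoods of $v$ in these parts. They are bounded and nonempty. Absorbing the pins outside $A\cup B$ can only add edges. By (∗) it adds none, so we may regard those pins as core vertices.

Suppose $y\in A$ and $w\in B$ are non-adjacent and, say, $|A|\ge2$. Absorbing $y$ deletes only $vy$ and adds at least $yw$. The graph remains non-$r$-partite. In the spectral case, (4) gives
$$\rho(G)(x_w-x_v)\ge x(V_1\setminus A)-|A|-|B|>0,$$
contradicting (∗). In the edge case we perform the operation and repeat. So we may assume that $G$ is a graph $Y_{s,t}$ or $Y^-$, with part sizes $n_i=|V_i|$ summing to $N=n-1$.

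Put $q_\theta=\sum n_i^2+2\theta(n_1+n_2)$. For $0<\theta<1$, moving a vertex between parts whose sizes differ by at least $2$, from the larger to the smaller, lowers $q_\theta$. So the minimisers are exactly the balanced vectors in which $n_1,n_2$ are the two smallest entries. By continuity these also minimise $q_1$.

The number of edges of $Y_{s,t}$ is $N^2/2+N-q_1/2+s+t$. Its maximum over part sizes is therefore
$$e(Y_{s,t}(n))=t_r(n)-\lfloor n/r\rfloor+s+t.$$
Since $Y^-$ has one edge fewer than $Y_{1,1}$, the edge formula follows.

Now consider the spectral case. If $G$ is a graph $Y^-$, then $Y_{1,1}$ is not $F$-free, by (∗). So $\tau(F)=1$, and $G=Y^-(n)$ by (E).

Suppose $G$ is a graph $Y_{s,t}$. Let $c_i=|N(v)\cap V_i|$, $\Sigma_i=x(V_i)$ and $\Sigma=\sum_i\Sigma_i$. The eigenvalue equations give
$$(\rho+n_i)\Sigma_i=n_i\Sigma+c_ix_v,\qquad \rho^2x_v=\sum_ic_i(\Sigma-\Sigma_i+x_v).$$
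Eliminating the $\Sigma_i$ and $x_v$ yields
$$1-\sum_i\frac{n_i}{\rho+n_i}=\frac{g^2}{\rho-\kappa},\tag{12}$$
where
$$g=\sum_i\frac{c_i}{\rho+n_i},\qquad\kappa=\frac1\rho\sum_ic_i\Big(1-\frac{c_i}{\rho+n_i}\Big).$$

For $r=2$, equation (12) says $\rho^2=n_1n_2+(1+o(1))(s+t)^2/\rho$. So the parts are balanced and $s+t=\tau(F)$.

For $r\ge3$, put $\theta=(r-2)/(r-1)$, $u=N/(\rho+N/r)$ and $\delta_i=n_i-N/r=O(1)$. Since $\rho=\pi N+O(1)$ and $\sum\delta_i=0$, Taylor expansion gives
$$\sum_i\frac{n_i}{\rho+n_i}=u-\frac{\pi\|\delta\|^2}{N^2}+O(N^{-3}),$$
$$g=\pi\theta u+\frac{s+t-\pi(\delta_1+\delta_2)}N+O(N^{-2}),\qquad\kappa=\pi\theta+O(N^{-1}).$$
Substituting in (12),
$$1-u-\frac{(\pi\theta u)^2}{\rho-\pi\theta}=\frac{2\theta(s+t)-\pi\big(\|\delta\|^2+2\theta(\delta_1+\delta_2)\big)}{N^2}+O(N^{-3}).$$

For fixed $N$, the left side is an increasing function of $\rho$ alone. The quantity $\|\delta\|^2+2\theta(\delta_1+\delta_2)$ differs from $q_\theta$ by a function of $N$, and distinct values of $q_\theta$ differ by at least $1/(r-1)$. The pair $(s,t)$ and the part sizes can be chosen independently. Hence $G$ has $s+t=\tau(F)$ and minimises $q_\theta$. That is, $G=Y_{s,t}(n)$. ∎

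### Proof of Theorem 4

Since $F$ embeds in $Y^-$, it is triangle-free. The embedding uses both edges at the vertex of degree two, so $F$ has a critical edge with an end of degree two. This makes $\mathcal D(F)$ finite. Both ends of any critical edge have degree at least two, so $(1,1)\in\mathcal D(F)$.

Let $Z(A,B)$ be defined like $Z_{s,t}(n)$, but with arbitrary large parts $V_1,V_2$ and arbitrary bounded nonempty sets $A,B\subseteq V_1$. We claim that $Z(A,B)$ contains $F$ exactly when some critical edge $xy$, suitably ordered, satisfies
$$d(x)-1\le|A|,\qquad d(y)-1\le|B|,\qquad d(x)+d(y)-2\le|A\cup B|.\tag{13}$$

Deleting $uv$ makes $Z(A,B)$ bipartite. So in any copy of $F$, the edge $uv$ is the image of a critical edge $xy$. Since $x$ and $y$ have no common neighbour, (13) follows. Conversely, (13) allows us to map $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ to disjoint subsets of $A$ and $B$. In a bipartition of $F-xy$ the vertices $x,y$ lie on the same side, so this map extends to an embedding. The claim follows.

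Write $s=|A|\le t=|B|$. If $Z(A,B)$ is $F$-free, then $(s,t)\in\mathcal D(F)$. The converse holds when $A\subseteq B$.

By Theorems 2 and 3, $a(F)=2$, and $\alpha=\beta$ when $r=2$. So the pattern of $G$ has exactly two non-pins $u,v$. Neither has neighbours in both $V_1$ and $V_2$, since $P_1$ is not $F$-free. As $G$ is not bipartite, $u$ and $v$ are adjacent and have nonempty neighbourhoods $A,B$ in the same part, say $V_1$. Absorbing the pins outside $A\cup B$ can only add edges, so $G=Z(A,B)$. It has $n_1n_2+1+s+t$ edges, where $n_i=|V_i|$ and $n_1+n_2=n-2$. This proves the edge formula.

In the spectral case $A\subseteq B$. Otherwise take $w\in A\setminus B$ and $w'\in B\setminus A$. If $x_w\ge x_{w'}$, replace $vw'$ by $vw$; if not, replace $uw$ by $uw'$. By (13), the new graph is $F$-free. Its value of $Q$ is no smaller, and the eigenvalue equation fails at $w$. This contradicts (∗).

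Apply (2) with $K=K_{n_1,n_2}$ and $H=uv$. Here $\mu=\sqrt{n_1n_2}$, $\Gamma^{\mathsf T}z=(s,t)^{\mathsf T}/\sqrt{2n_1}$ and $\|Rz\|=O(n^{-3/2})$. We obtain
$$\rho(G)=\mu+\frac{s^2+t^2}{2n_1\mu}+\frac{st}{n_1\mu^2}+O(n^{-4}).$$
Comparison at order $n^{-1}$ forces the parts to be balanced. At order $n^{-2}$ it forces $s^2+t^2$ to be maximal. At order $n^{-3}$ it forces $n_1\le n_2$ and, among the remaining pairs, the largest $st$. For fixed $s^2+t^2$, this is the pair with largest $s+t$, and it is unique. ∎

### Proof of Theorem 5(3)

Attach leaves to a $5$-cycle so that its vertices have degrees $2,\ 3j+1,\ 3,\ 2j,\ 3j+1$ in cyclic order. The resulting graph $F$ embeds in $Y^-$, and its critical edges are the five cycle edges. Hence
$$\mathcal D(F)=\{(1,t):1\le t\le3j\}\cup\{(s,t):2\le s\le t\le2j\}.$$
The sum $s+t$ is maximised at $(2j,2j)$. Since $9j^2+1>8j^2$, the sum $s^2+t^2$ is maximised only at $(1,3j)$. By Theorem 4, the spectral extremal graph falls short by $4j-(3j+1)=j-1$ edges. ∎
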